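\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand\AAA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bG{\mathbf{G}}
\newcommand\bL{\mathbf{L}}
\newcommand\bM{\mathbf{M}}
\newcommand\bP{\mathbf{P}}
\newcommand\bR{\mathbf{R}}
\newcommand\B{\mathcal{B}}
\newcommand\OO{\mathcal{O}}
\newcommand\X{\mathcal{X}}
\newcommand\Z{\mathcal{Z}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fk{\mathfrak{k}}
\newcommand\ep{\varepsilon}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\sd{sd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\setcounter{tocdepth}{1}

\title{The smallest rational points on flag varieties}
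\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manin's conjecture suggests that the first rational points on a Fano variety appear at height about $1/c$, where $c$ is Peyre's constant. We prove this for Haar-random anticanonical heights on all flag varieties of geometric Picard rank one and dimension at least two, with constants independent of the number field. The group need only split at one Archimedean place. On average, Manin's formula holds with a power saving as soon as its main term is large.

When the number of such places grows, the heights of the smallest points obey a Poisson law. We also extend Schmidt's metrical theorem on lattice points in arbitrary sets to the cones over split flag varieties, where the second moment can be infinite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bG$ be a simply connected, absolutely almost simple group of absolute rank at least $2$ over a number field $K$. Let $\bP$ be a parabolic $K$-subgroup that is maximal over $\overline K$, and let $Y=\bG/\bP$. Examples are Grassmannians, isotropic quadrics of dimension at least $3$, and spinor varieties. An adelic metric on $\omega_Y^{-1}$ gives a family of anticanonical heights
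\[
H_g(y):=\prod_w\|g_ws\|_w^{-1}\qquad(g\in\bG(\AAA),\ y\in Y(K),\ 0\ne s\in\omega_Y^{-1}(y)).
\]
By Franke--Manin--Tschinkel \cite{FMT} and Peyre \cite{Pey}, Manin's conjecture holds for flag varieties:
\begin{equation}\label{eq:manin}
N_g(B):=|\{y\in Y(K)\mid H_g(y)\le B\}|\sim cB\qquad(B\to\infty),
\end{equation}
with a constant $c>0$ that does not depend on $g$.

This does not say when the first points appear. The natural prediction is that they appear when $cB$ is about $1$, and that \eqref{eq:manin} is accurate as soon as $cB$ is large. The function $N_g(B)$ is defined on $\X:=\bG(\AAA)/\bG(K)$, which carries an invariant probability measure $\mu$. Since $\X$ is not compact, the prediction cannot hold for every $g$. The problem is whether it holds for most $g$, uniformly in $K$, in $\bG$ and in the metric. We show that it does.

\subsection{Background}
The relation between Peyre's constant and the smallest point was studied by Elsenhans and Jahnel \cite{EJ} for diagonal cubic surfaces. For random Fano hypersurfaces over $\QQ$, see Browning--Le Boudec--Sawin \cite{BLS} and Browning--Zanoli \cite{BZ}. Counts that are uniform in the field are scarce. They are surveyed in \cite{BDLPR}, where they are needed to count quadratic points.

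For $Y=\PP^{n-1}$ and $\bG=\mathrm{SL}_n$, our problem is solved by Rogers' formula for the second moment \cite{Rog}, or by its adelic form \cite{Kim}. The same formula underlies Schmidt's metrical theorem \cite{Sch} and the random Minkowski theorem of Athreya and Margulis \cite{AM}. Higher moments give a Poisson law for short vectors as $n\to\infty$ \cite{Sod}. Gargava, Serban and Viazovska \cite{GSV} obtain Poisson moments over fields of growing degree, provided that the rank is large in terms of the order of the moment.

For other flag varieties, the first moment gives lower bounds of Minkowski--Hlawka type for the smallest height \cite{Thu,Wat}. Kelmer and Yu \cite{KY} computed the second moment for light cones. In general, however, there is no second moment (see \cite{Pfi} on integrability). For instance, the unimodular lattices in $\RR^n$ with a vector of length at most $\eta$ have measure $\asymp\eta^n$, and they typically have $\gg\eta^{-(n-2)}$ primitive planes of covolume at most $1$. Hence $N_g(B)$ is not square-integrable for $\mathrm{Gr}(2,n)$ if $n\ge4$.

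\subsection{Results}
Let $\Sigma$ be the set of Archimedean places $\sigma$ at which $\bG$ splits, and let $d:=|\Sigma|$. Thus $\Sigma$ contains all Archimedean places if $\bG$ is split or $K$ is totally imaginary. For $\sigma\in\Sigma$, we assume that the metric is invariant under a maximal compact subgroup $U_\sigma\subset\bG(K_\sigma)$. At the other places, it is arbitrary. Let $m_1(g)\le m_2(g)\le\cdots$ be the heights $H_g(y)$ of the points $y\in Y(K)$.

\begin{theorem}\label{thm:main}
There are $C,\delta>0$, depending only on the Dynkin type of $\bG$, such that if $d\ge1$, then
\[
\int_\X|N_g(B)-cB|\dd\mu(g)\le C(cB)^{1-\delta}\qquad\text{for all }B>0.
\]
In particular, for $A\ge1$, we have $A^{-1}\le c\,m_1(g)\le A$ outside a set of measure at most $(C+1)A^{-\delta}$.
\end{theorem}

For example, let $K$ be imaginary quadratic and $Y=\mathrm{Gr}(k,n)$, with the usual metric. Then $c\asymp h_K|\Delta_K|^{-(k(n-k)+1)/2}$. So the least Pl\"ucker height of a $k$-dimensional subspace is $|\Delta_K|^{k(n-k)/(2n)+o(1)}$ with probability tending to $1$. Minkowski's theorem gives only the exponent $\min\{k,n-k\}/2$.

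In large degree, we determine the distribution.

\begin{theorem}\label{thm:poisson}
Consider any sequence of fields $K$, pairs $(\bG,\bP)$ of fixed Dynkin type and metrics as above, with $d\to\infty$. For every $r\ge1$, the vector $(c\,m_1(g),\dots,c\,m_r(g))$ converges in distribution to the first $r$ points of a Poisson process of intensity $1$ on $\RR_{>0}$. In particular,
\[
\mu\{g\mid c\,m_1(g)>A\}\to e^{-A}\qquad(A\ge0).
\]
\end{theorem}

The dimension of $Y$ is fixed here, and nothing is assumed about the discriminants, class numbers or units of the fields.

Theorem~\ref{thm:main} is a case of Theorem~\ref{thm:general}, which allows conditions that are merely measurable at all places but one. Here is another case. Let $\bG$ be a Chevalley group over $\ZZ$, let $\Gamma:=\bG(\ZZ)$, and let $e$ be a highest weight vector in the fundamental representation attached to $\bP$. We normalize the invariant measure on the cone $\bG(\RR)e$ so that $\vol S$ is the mean of $|g\Gamma e\cap S|$.

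\begin{theorem}\label{thm:Q}
There is $\delta>0$ such that, uniformly for all Borel sets $S=-S\subset\bG(\RR)e$ of finite volume,
\[
\int_{\bG(\RR)/\Gamma}\bigl||g\Gamma e\cap S|-\vol S\bigr|\dd g\ll(\vol S)^{1-\delta}.
\]
If $(S_t)_{t>0}$ is an increasing family of such sets with $\vol S_t=t$, then $|g\Gamma e\cap S_t|=t+O_g(t^{1-\delta/3})$ as $t\to\infty$, for almost every $g$.
\end{theorem}

We do not treat $\PP^1$ or higher Picard rank. We do not optimize $\delta$, and we obtain no rate in Theorem~\ref{thm:poisson}.

\subsection{Techniques and plan of the paper}
In Section~\ref{sec:torsor}, we view $Y(K)$ as a random subset of an adelic space attached to the universal torsor. Conditioning on one of its points $z$ gives a probability measure $\nu_z$ on $\X$. In Section~\ref{sec:gaps}, we show that the stabilizer of $z$ acts on $L^2(\nu_z)$ with a uniform spectral gap. This is where we need rank at least $2$.

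Section~\ref{sec:small} contains our substitute for the second moment: a set of small measure cannot carry much of the first moment. We attach to such a set a function that satisfies a drift inequality as in Eskin--Margulis--Mozes \cite{EMM}. It grows along the ray towards each typical rational point, and we show that this cannot happen for two points at once. The idea that ergodicity of a Levi subgroup lets one recover a boundary point comes from Nevo and Zimmer \cite{NZ}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:discrepancy}.

For Theorem~\ref{thm:poisson}, we move $g$ slightly and at random at every place of $\Sigma$. This preserves $\mu$ and displaces the logarithmic heights by nearly Gaussian variables. In Section~\ref{sec:pairs}, we prove that their correlations tend to $0$, starting from an estimate in the spirit of Berman \cite{Ber}. In Section~\ref{sec:poisson}, we conclude by the principle, found in Liggett \cite{Lig}, that invariance under independent displacements leads to Poisson processes.

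\subsection{Notation}
We write $L^2_0$ for the square-integrable functions of mean zero. Absolute values are normalized, so at a complex place we use the squares of the usual absolute value and of Hermitian norms. In Sections~\ref{sec:torsor}--\ref{sec:discrepancy}, we fix one place $v$ at which $\bG$ splits. It may be finite. All constants there depend only on the Dynkin type and on the isomorphism class of $K_v$.

\section{Passage to the universal torsor}\label{sec:torsor}

Let $\bM:=[\bP,\bP]=\bL\ltimes\bR$, where $\bR$ is the unipotent radical and $\bL$ is semisimple and simply connected. Then $\bP/\bM\cong\mathbb G_m$, and $\bG/\bM\to Y$ is a universal torsor. Let
\[
\Z:=\bG(\AAA)/\bM(\AAA)\bP(K).
\]
For $x=g\bG(K)\in\X$, let $\Lambda(x)\subset\Z$ be the image of $g\bG(K)$. It is in bijection with $Y(K)=\bG(K)/\bP(K)$. For every place $w$, there is a projection $\Z\to Y(K_w)$, $z\mapsto[z]_w$, and it is injective on $\Lambda(x)$.

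The pairs $(x,z)$ with $z\in\Lambda(x)$ form the space $\bG(\AAA)/\bP(K)$. Its fiber over $z$ is a translate of $\bM(\AAA)/\bM(K)$, which has finite volume. This gives probability measures $\nu_z$ on $\X$ with $\gamma_*\nu_z=\nu_{\gamma z}$. For a suitable invariant measure on $\Z$, uniqueness of Haar measure yields
\begin{equation}\label{eq:unfold}
\int_\X\sum_{z\in\Lambda(x)}\Phi(x,z)\dd\mu(x)=\int_\Z\int_\X\Phi(x,z)\dd\nu_z(x)\dd z.
\end{equation}
For a function $f$ on $\X$, we write $\hat f(z):=\int f\dd\nu_z$.

Let $G,P,M,L,R$ be the groups of $K_v$-points, and write $[z]:=[z]_v$. Fix a Chevalley structure on $G$ for which $P$ is the standard parabolic subgroup omitting a simple root $\alpha$. Let $U$ be the associated maximal compact subgroup. If $v\in\Sigma$, we arrange that $U=U_v$. Let $\omega$ be the $U$-invariant probability measure on $Y(K_v)$.

Let $\varpi$ be the fundamental weight dual to $\alpha^\vee$. The sum of the roots in $R$ is $\iota\varpi$, with $\iota\in\ZZ_{>0}$. The representation of highest weight $\varpi$ has a $U$-invariant norm for which the weight spaces are orthogonal. Let $e$ be a highest weight vector of norm $1$, so that $Y(K_v)=G[e]$. We define
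\[
\ell(\gamma):=\log\max\{\|\gamma\|,\|\gamma^{-1}\|\},\qquad
\Omega:=\{\gamma\in G\mid\ell(\gamma)\le1\},\qquad
\beta(\gamma,z):=\log\frac{\|\gamma y\|}{\|y\|},
\]
where $y$ spans the line $[z]$. We choose $k_z\in U$ with $k_z[e]=[z]$, measurably in $z$.

Right multiplication by $\alpha^\vee(s)$ defines an action $z\mapsto sz$ of $K_v^\times$ on $\Z$. It commutes with $\bG(\AAA)$ and multiplies volumes by $|s|^\iota$. For $t\in\log|K_v^\times|$, let $z^t$ denote $sz$ for any $s$ with $|s|=e^t$. This is well defined modulo $U$. By the Iwasawa decomposition, every $U$-invariant function $m$ on $\Z$ satisfies
\begin{equation}\label{eq:radial}
m(\gamma z)=m(z^{\beta(\gamma,z)})\qquad(\gamma\in G).
\end{equation}

Fix $a$ in the center of the standard Levi subgroup of $P$ with $|\alpha(a)|>1$. Then $\|a\|=|\varpi(a)|=e^\tau$ with $\tau>0$. Fix also a bounded open neighborhood $\mathcal N$ of $1$ in the unipotent group opposite to $R$, and let $\OO:=\mathcal N[e]$.

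The heights $H_g$ come from one function $H$ on $\Z$, with $H(sz)=|s|^\iota H(z)$. Suppose that $v\in\Sigma$. Then $H$ is $U$-invariant, and $\vol\{H\le B\}$ is proportional to $B$. It is finite because $Y(\AAA)$ and the group of norm one idele classes are compact. In the proofs, we define $c$ by
\begin{equation}\label{eq:c}
\vol\{z\in\Z\mid H(z)\le B\}=cB.
\end{equation}
Theorem~\ref{thm:main} then shows that this is the constant in \eqref{eq:manin}.

\section{Spectral gaps}\label{sec:gaps}

We use the following known results. Note that $L\ne1$, since $G$ has rank at least~$2$.
\begin{enumerate}
\item[(A)] \emph{Strong approximation} \cite[Chapter~7]{PR}. Let $\mathbf H$ be unipotent, or simply connected and $K$-simple with $\mathbf H(K_v)$ noncompact. Then $\mathbf H(K_v)\mathbf H(K)$ is dense in $\mathbf H(\AAA)$. Hence $L^2_0(\mathbf H(\AAA)/\mathbf H(K))$ has no nonzero $\mathbf H(K_v)$-invariant vector.
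\item[(B)] \emph{Uniform decay} \cite{Oh}. There is $c_1>0$ such that, in every unitary representation of $G$ without nonzero invariant vectors, all $U$-finite unit vectors $f,f'$ satisfy
\[
|\langle\gamma f,f'\rangle|\ll e^{-c_1\ell(\gamma)}(\dim\langle Uf\rangle\dim\langle Uf'\rangle)^{1/2}.
\]
The same holds for each simple factor of $L$ of rank at least $2$.
\item[(C)] \emph{Bounds towards Ramanujan} \cite{GJ,JL}. Let $\mathbf H$ be the norm one group of a quaternion algebra over a number field $F$, split at $w$. The spherical representations of $\mathrm{SL}_2(F_w)$ weakly contained in $L^2_0(\mathbf H(\AAA_F)/\mathbf H(F))$ are tempered or have exponent at most $1/4$. The trivial representation has exponent $1/2$.
\item[(D)] \emph{Relative property} (T). Every unitary representation of $M$ with almost invariant vectors has a nonzero $R$-invariant vector. Indeed, $R/[R,R]$ is a nontrivial irreducible representation of $L$, so $L$ fixes no probability measure on the projective space of its dual. This gives the assertion modulo $[R,R]$ by \cite[Theorem~5.5]{Sha}. By \cite{CWS}, relative property (T) for a closed nilpotent normal subgroup follows from the same property modulo its commutator subgroup.
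\end{enumerate}

\begin{lemma}\label{lem:gap}
There is a continuous, compactly supported probability density $\kappa_M$ on $M$, depending only on $M$, that acts with norm at most $1/2$ on $L^2_0(\nu_z)$ whenever $[z]=[e]$.
\end{lemma}

\begin{proof}
If $[z]=[e]$, then $M$ fixes $z$. The representation $L^2_0(\nu_z)$ is $L^2_0(\bM(\AAA)/\bM(K))$, twisted by conjugation with an element of $P$. Let $\Pi$ be the direct sum of these representations, over all $z$ and all global data with the given local groups. It suffices to show that $\Pi$ has no almost invariant vectors. Then a density that is positive on a large compact set has norm less than $1$, and we take a convolution power.

By (D), we need only consider the $R$-invariant part of $\Pi$. By (A), it is a sum of twists of spaces $L^2_0(\bL(\AAA)/\bL(K))$. The space $L^2(\bL(\AAA)/\bL(K))$ is the tensor product of the corresponding spaces for the $K$-simple factors of $\bL$. Each of these has a uniform gap on the complement of the constants, by (A) and (B), or by (C) in type $A_1$. These gaps are unaffected by the twists.
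\end{proof}

By (A) and (B), there is a continuous, compactly supported, bi-$U$-invariant probability density $\kappa$ on $G$, positive on the support of $\kappa_M$, such that
\[
Tf(x):=\int_Gf(\gamma x)\kappa(\gamma)\dd\gamma
\]
has norm at most $1/8$ on $L^2_0(\mu)$. The same formula defines $T$ on $\Z$, and $\widehat{Tf}=T\hat f$.

Let $S_n$ be the sum of $n$ independent copies of $\log\|\gamma e\|$, where $\gamma$ has density $\kappa$. Then $|S_n|\le C_1n$ for a constant $C_1$. For $U$-invariant $m$, \eqref{eq:radial} gives
\begin{equation}\label{eq:walk}
T^nm(z)=\EE\,m(z^{S_n}).
\end{equation}
Since $T$ preserves integrals over $\Z$, we have $\EE e^{-\iota S_1}=1$. As $S_1$ is not constant, Jensen's inequality shows that $\chi:=\EE S_1>0$.

\begin{lemma}\label{lem:concentration}
There is $\theta<1$ with the following property. Let $u$ be a real Borel function on a $G$-invariant set of full $\nu_z$-measure, with $|u(\gamma x)-u(x)|\le A\ell(\gamma)$. Then $u\in L^2(\nu_z)$, and
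\[
\|T^nu-T^n\hat u(z)\|_{L^2(\nu_z)}\ll A\theta^n\qquad(n\ge0).
\]
\end{lemma}

\begin{proof}
Let $\sd_{z'}(f)$ be the standard deviation of $f$ under $\nu_{z'}$, and let $\sd(f):=\sup_{z'\in Gz}\sd_{z'}(f)$. We claim that $\sd(Tf)\le\theta\sd(f)$ for $U$-invariant $f$.

By $U$-invariance, it is enough to consider $z'$ with $[z']=[e]$. With $f_s(x):=f(\alpha^\vee(s)x)$, the Iwasawa decomposition gives
\[
Tf(x)=\int_{K_v^\times}\int_Mf_s(px)\,\kappa(\alpha^\vee(s)p)\dd p\,|s|^\iota\dd^\times s.
\]
We have $\sd_{z'}(f_s)\le\sd(f)$, and averaging over $M$ does not increase $\sd_{z'}$. For $s$ near $1$, the density $\kappa(\alpha^\vee(s)\,\cdot\,)$ dominates a fixed positive multiple of $\kappa_M$. On this part of the integral, Lemma~\ref{lem:gap} gains a factor $1/2$. The claim follows.

If $u$ is bounded, then $\sd(u)\le\sd(Tu)+\|u-Tu\|_\infty\le\theta\sd(u)+O(A)$, so $\sd(u)\ll A$. In general, apply this to truncations of $u$ and use Fatou's lemma. Finally, $\sd(T^nu)\le\theta^n\sd(u)$.
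\end{proof}

\section{Sets of small measure}\label{sec:small}

The next result says that a point of a small set $\B$ has essentially at most one rational point that makes $\B$ likely.

\begin{prop}\label{prop:small}
There is a constant $C_0$ with the following property. Let $0<\ep\le1/2$, and let $\B,\B'\subset\X$ be Borel sets with $\Omega\B\subset\B'$ and $\mu(\B')\le\ep^{C_0}$. Then $\mathcal S:=\{z\in\Z\mid\nu_z(\B)\ge2\ep\}$ satisfies
\[
\int_{\mathcal S}(\nu_z(\B)-\ep)\dd z\le\mu(\B).
\]
\end{prop}

We choose $C_0$ last, and no other constant in this section depends on it. Let $b:=\ep^{C_0/2}$.

\begin{lemma}\label{lem:drift}
On a $G$-invariant set of full measure, there is a Borel function $u\ge0$ with
\begin{enumerate}
\item $|u(\gamma x)-u(x)|\ll\ell(\gamma)$ for $\gamma\in G$,
\item $u\ge\log(1/b)-O(1)$ on $\B$,
\item $T^nu\le\max\{u-n,0\}+1$ for $n\ge0$.
\end{enumerate}
\end{lemma}

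\begin{proof}
Let $f_0:=1_{\B'}$ and $f_{n+1}:=4|Tf_n-\int f_n\dd\mu|$. Then $\|f_n\|_2\le2^{-n}b$ and $Tf_n\le f_{n+1}/4+2^{-n}b$. Hence $f:=\sum_nf_n$ is integrable, and $Tf\le f/4+2b$.

For a large constant $A$, let $w$ be the probability density on $G$ proportional to $e^{-A\ell}$. Let $\Psi(x):=\int f(\gamma x)w(\gamma)\dd\gamma$. Then $\Psi(\gamma x)\le e^{A\ell(\gamma)}\Psi(x)$, so $\Psi$ is finite on a $G$-invariant set of full measure. Moreover, $\Psi\gg1$ on $\B$. Convolution of bi-$U$-invariant functions is commutative, so $T\Psi\le\Psi/4+2b$.

Now $u:=\log(1+\Psi/(8b))$ satisfies (1), (2) and $Te^u\le e^u/4+1$. Therefore $T^ne^u\le4^{-n}e^u+4/3$, and (3) follows from Jensen's inequality.
\end{proof}

By \eqref{eq:unfold}, Lemma~\ref{lem:concentration} applies to $u$ for all $z$ outside a $G$-invariant null set, which we discard. Let $m:=\hat u$. It is $U$-invariant, and
\begin{equation}\label{eq:lipschitz}
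|m(z^t)-m(z)|\ll|t|.
\end{equation}

\begin{lemma}\label{lem:slope}
There are constants $c_2,C_2,C_3>0$ such that, if $m(z)\ge C_3$ and $t\ge t'\ge C_1n$, then
\[
T^nm(z^{-t})-T^nm(z^{-t'})\ge c_2(t-t')-C_2.
\]
\end{lemma}

\begin{proof}
Integrating Lemma~\ref{lem:drift}(3) against $\nu_z$ and using Lemma~\ref{lem:concentration}, we get
\[
T^km(z)\le\max\{m(z)-k,0\}+O(1)
\]
for all $z$ and $k\ge1$. By \eqref{eq:walk} and \eqref{eq:lipschitz}, the left-hand side is $m(z^{t_0})+O(\sqrt k)$ if $t_0=\chi k+O(1)$. Fix a large $k$. We obtain constants $t_0,C>0$ such that
\[
m(z^{t_0})\ge C\quad\Longrightarrow\quad m(z)\ge m(z^{t_0})+1.
\]
If $m(z)\ge C$, the sequence $m(z^{-jt_0})$, $j\ge0$, thus increases by at least $1$ at each step. With \eqref{eq:lipschitz}, this proves the lemma for $n=0$. The general case follows from \eqref{eq:walk}, since $|S_n|\le C_1n$.
\end{proof}

For $j\ge0$, let $\gamma_j(z):=a^{-j}k_z^{-1}$. Then $[\gamma_j(z)z]=[e]$ and $\beta(\gamma_j(z),z)=-\tau j$. Two such rays stay close until they branch.

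\begin{lemma}\label{lem:branch}
For each $A>0$, there is $D>0$ such that the following holds. If $[z]\ne[z']$, then there are $j\ge0$ and $\gamma\in G$ with
\[
\ell(\gamma)+\ell(\gamma_j(z)\gamma_j(z')^{-1})\le D,\qquad
\beta(\gamma,\gamma_j(z)z)\le-A,\qquad\beta(\gamma,\gamma_j(z)z')\ge0.
\]
\end{lemma}

\begin{proof}
Since $\bigcap_{j\ge0}a^j\OO=\{[e]\}$, there is a least $j\ge0$ with $[\gamma_j(z)z']\notin\OO$. If $j=0$, then $\gamma_j(z)\gamma_j(z')^{-1}\in U$. Otherwise $k_z^{-1}k_{z'}=\bar np$ with $p\in P$, where $\bar n$ and $a^{1-j}\bar na^{j-1}$ lie in $\mathcal N$. Then $p$ is bounded, and hence so is $a^{-j}pa^j$. It follows that
\[
\gamma_j(z)\gamma_j(z')^{-1}=(a^{-j}\bar na^j)(a^{-j}pa^j)
\]
is bounded.

By the Bruhat decomposition, every point $y\ne[e]$ is $pw[e]$, with $p\in P$ and a Weyl group element $w$ such that $w\varpi\ne\varpi$. These two weights have the same length, so they are not positively proportional. Hence some element $s$ of the torus has $|\varpi(s)|<1<|(w\varpi)(s)|$. For large $k$, the element $s^kp^{-1}$ contracts the line $[e]$ by more than $e^{A}$ and strictly expands the line $y$. These conditions are open in $y$, and $Y(K_v)\smallsetminus\OO$ is compact. So finitely many $\gamma$ suffice.
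\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}
Choose $A$ with $c_2A>2C_2+4$, and let $D$ be as in Lemma~\ref{lem:branch}. Let $n_j:=n_0+\lfloor\tau j/C_1\rfloor$, with $n_0\ge1$ to be chosen. Call a pair $(x,z)$ \emph{typical} if
\begin{equation}\label{eq:typical}
|T^{n_j}u(\gamma\gamma_j(z)x)-T^{n_j}m(\gamma\gamma_j(z)z)|\le1\qquad\text{for all $j\ge0$ and $\ell(\gamma)\le D$.}
\end{equation}
Since $\kappa$ is bounded, the supremum of the left-hand side over $\gamma$ is
\[
\ll\int_{\ell(\gamma)\le D+O(1)}|T^{n_j-1}u(\gamma\gamma_j(z)x)-T^{n_j-1}m(\gamma\gamma_j(z)z)|\dd\gamma.
\]
By Lemma~\ref{lem:concentration}, the $\nu_z$-mean of this is $\ll\theta^{n_j}$. Summing over $j$, we find $n_0\ll\log(1/\ep)$ such that, for every $z$, the pair $(x,z)$ is typical with $\nu_z$-probability at least $1-\ep$.

Let $z\in\mathcal S$. Then $(x,z)$ is typical for some $x\in\B$. By \eqref{eq:typical} with $j=0$, Lemma~\ref{lem:drift} and \eqref{eq:lipschitz},
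\[
m(z)\ge u(x)-O(n_0)\ge\tfrac12C_0\log(1/\ep)-O(n_0).
\]
Fix $t_1\in\log|K_v^\times|$ with $C_1n_0+D\le t_1\ll n_0$. If $C_0$ is large enough, then $m(z^{t_1})\ge C_3$ for all $z\in\mathcal S$. For $\ell(\gamma)\le D$, the point $\gamma\gamma_j(z)z$ is congruent modulo $U$ to $(z^{t_1})^{-t}$, where
\[
t=t_1+\tau j-\beta(\gamma,\gamma_j(z)z)\ge C_1n_j.
\]
Hence Lemma~\ref{lem:slope} applies to all points of $\Z$ that occur in \eqref{eq:typical}.

Suppose that $z\ne z'$ lie in $\mathcal S\cap\Lambda(x)$ and that $(x,z)$ and $(x,z')$ are both typical. Take $j,\gamma$ from Lemma~\ref{lem:branch}, and consider
\[
\Delta:=T^{n_j}u(\gamma\gamma_j(z)x)-T^{n_j}u(\gamma_j(z)x).
\]
Both terms are covered by \eqref{eq:typical} for $z$, and also by \eqref{eq:typical} for $z'$. Using $z$, Lemma~\ref{lem:slope} gives $\Delta\ge c_2A-C_2-2$. Using $z'$, it gives $\Delta\le C_2+2$. This contradicts the choice of $A$.

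Thus, for each $x$, at most one $z\in\mathcal S\cap\Lambda(x)$ gives a typical pair. By \eqref{eq:unfold},
\[
\mu(\B)\ge\int_{\mathcal S}\nu_z\{x\in\B\mid(x,z)\text{ is typical}\}\dd z\ge\int_{\mathcal S}(\nu_z(\B)-\ep)\dd z.
\]
This proves the proposition.\qed

\section{The mean discrepancy}\label{sec:discrepancy}

\begin{theorem}\label{thm:general}
There is a constant $\delta\in(0,1/2]$ with the following property. Let $S\subset\Z$ be a $U$-invariant Borel set of finite volume $V$. If $v$ is Archimedean, assume that $sS\subset S$ for $0<|s|\le1$. Then
\[
\int_\X\bigl||\Lambda(x)\cap S|-V\bigr|\dd\mu(x)\ll V^{1-\delta}.
\]
\end{theorem}

\begin{proof}
Denote the integral by $I$. Since $I\le2V$, we may assume that $V$ is large. Subtract from the sign of $|\Lambda(x)\cap S|-V$ its mean, and call the result $f$. Then $f\in L^2_0(\mu)$ is $U$-invariant, $|f|\le2$, and $I=\int_S\hat f$ by \eqref{eq:unfold}.

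For small $\ep>0$, let $\Omega_\ep:=\{\gamma\in G\mid\|\gamma-1\|\le\ep^2\}$. Let $\psi$ be a smooth probability density on $\Omega_\ep$ whose derivatives of each fixed order are at most $\ep^{-O(1)}$. For finite $v$, take the normalized indicator function of the group $\Omega_\ep$. For $n\ge1$, let
\[
F_1(x):=\int f(a^n\gamma x)\psi(\gamma)\dd\gamma,\qquad F(x):=\int F_1(\gamma x)\psi(\gamma)\dd\gamma.
\]
Pair $F_1$ with a unit vector, move $\psi$ to that vector, and decompose it into $U$-types. Then (B) gives $\|F_1\|_2\ll\ep^{-O(1)}e^{-c_1\tau n}$.

Let $\B:=\{|F|>\ep\}$. Then $\Omega\B$ is contained in
\[
\B':=\Bigl\{x\Bigm|\|\psi\|_\infty\int_{\ell(\gamma)\le2}|F_1(\gamma x)|\dd\gamma>\ep\Bigr\}.
\]
By Markov's inequality, $\mu(\B')\le\ep^{C_0}$ for some $n\ll\log(1/\ep)$. The set $\mathcal S$ of Proposition~\ref{prop:small} then has volume at most $\mu(\B)/\ep\le1$. Outside $\mathcal S$, we have $|\hat F|\le5\ep$. So every set $S'\subset\Z$ of volume $V'$ satisfies
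\begin{equation}\label{eq:upper}
\int_{S'}|\hat F|\le5\ep V'+2.
\end{equation}

We take $S':=\{z\in\varpi(a)^{-n}S\mid[z]\in\Omega_\ep[e]\}$. Then
\[
V'=\omega(\Omega_\ep[e])\,e^{-\iota\tau n}V\ge\ep^{O(1)}V.
\]
For $\gamma,\gamma'\in\Omega_\ep$ and $z\in S'$, the number $t:=\beta(a^n\gamma\gamma',z)$ depends on $z$ only through $[z]$. Since $\|a\|=|\varpi(a)|$, we have $t=\tau n+O(\ep)$, and $t=\tau n$ if $v$ is finite.

On a $U$-invariant subset of $\Z$, the point $[z]$ has distribution $\omega$ and is independent of all $U$-invariant functions. Moreover, for fixed $t$ as above, our assumption on $S$ gives
\[
\int_{\varpi(a)^{-n}S}\hat f(z^t)\dd z=e^{-\iota\tau n}(I+O(\ep V)).
\]
With \eqref{eq:radial}, this shows that $\int_{S'}\hat F=V'(I/V+O(\ep))$. Comparing with \eqref{eq:upper}, we get $I\ll\ep V+\ep^{-O(1)}$. It remains to take $\ep=V^{-\delta}$ with $\delta$ small.
\end{proof}

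\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $v\in\Sigma$ and $S=\{H\le B\}$, and use \eqref{eq:c}. As $K_v$ is $\RR$ or $\CC$, the constants depend only on the Dynkin type. Markov's inequality shows that $N_g(A/c)=0$ on a set of measure at most $CA^{-\delta}$, and that $N_g(1/(cA))\ge1$ on a set of measure at most $1/A$.
\end{proof}

\section{Pairs of small points}\label{sec:pairs}

From now on, $v\in\Sigma$, and $\delta$ is as in Theorem~\ref{thm:general}, for both $\RR$ and $\CC$. Unless stated otherwise, limits and the symbol $o(1)$ refer to $d\to\infty$, with the Dynkin type and all displayed parameters fixed. Let
\[
h:=\log(cH),\qquad\Lambda_t(x):=\{z\in\Lambda(x)\mid h(z)\le t\},\qquad N_t(x):=|\Lambda_t(x)|.
\]
The mean of $N_t$ is $e^t$. Let $\fk_\sigma\oplus\fp_\sigma$ be the Cartan decomposition at $\sigma\in\Sigma$. Define $\xi_\sigma(z)\in\fp_\sigma$ by
\[
h(\exp(X)z)=h(z)+\langle X,\xi_\sigma(z)\rangle+O(|X|^2)\qquad(X\in\fp_\sigma).
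\]
This is a smooth $U_\sigma$-equivariant function of $[z]_\sigma$. We scale the Killing form so that $|\xi_\sigma|=1$. The \emph{overlap} of $z$ and $z'$ is
\[
q(z,z'):=\langle\xi(z),\xi(z')\rangle,\qquad\text{where }\xi:=d^{-1/2}(\xi_\sigma)_{\sigma\in\Sigma}.
\]
We also write $\Xi:=\xi\otimes\xi$, so that $q(z,z')^2=\langle\Xi(z),\Xi(z')\rangle$.

For $\lambda>0$, let $\gamma_\lambda:=(\exp(\sqrt{2\lambda/d}\,X_\sigma))_{\sigma\in\Sigma}$, where the $X_\sigma$ are independent and uniform on the spheres of radius $\sqrt{\dim\fp_\sigma}$. The displacement $D(z):=h(\gamma_\lambda z)-h(z)$ is a sum of independent local terms $D_\sigma(z)$, whose distributions do not depend on $z$. Invariance of the measure on $\Z$ gives $\EE e^{-D_\sigma}=1$, and hence $\EE D_\sigma=\lambda/d+O_\lambda(d^{-3/2})$. By Taylor expansion, for fixed $s_1,\dots,s_r\in\CC$,
\begin{equation}\label{eq:gauss}
\EE\exp\Bigl(\sum_is_iD(z_i)\Bigr)=\exp\Bigl(\lambda\sum_is_i+\lambda\sum_{i,j}s_is_jq(z_i,z_j)+o(1)\Bigr),
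\end{equation}
uniformly in $z_1,\dots,z_r$. In particular, $\EE e^{-2D}=e^{2\lambda+o(1)}$. So the expected number of $z\in\Lambda(x)$ with $h(z)>X$ and $h(\gamma_\lambda z)\le W$ is at most
\begin{equation}\label{eq:far}
\int_X^\infty e^t e^{2(W-t)+2\lambda+o(1)}\dd t=e^{2W+2\lambda-X+o(1)}.
\end{equation}

\begin{prop}\label{prop:overlap}
For $W\in\RR$ and $\ep>0$, the measure of the set of $x$ for which $\Lambda_W(x)$ contains distinct points with $|q(z,z')|\ge\ep$ tends to $0$.
\end{prop}

We first exclude overlaps that are small but not negligible. Then we show that large overlaps would produce such overlaps along chains of points.

\begin{lemma}\label{lem:smalloverlap}
Let $\eta:=\delta/8$. For $W\in\RR$ and $\ep>0$, the measure of the set of $x$ for which $\Lambda_W(x)$ contains points with $\ep\le|q(z,z')|\le\eta$ tends to $0$.
\end{lemma}

\begin{proof}
Let $\Theta_{\sigma\sigma'}:=\sum_{z\in\Lambda_t(x)}\xi_\sigma(z)\otimes\xi_{\sigma'}(z)$. If $\sigma,\sigma',v$ are distinct, then $\xi_\sigma\otimes\xi_{\sigma'}$ has integral zero over $\{h\le t\}$, because $U_\sigma$ fixes no nonzero vector of $\fp_\sigma$. Applying Theorem~\ref{thm:general} to the superlevel sets of its coordinates, we get $\int\|\Theta_{\sigma\sigma'}\|\dd\mu\ll e^{(1-\delta)t}$. For all $\sigma,\sigma'$, we have $\|\Theta_{\sigma\sigma'}\|\le N_t$. Hence $Q_t:=\|\sum_{z\in\Lambda_t(x)}\Xi(z)\|$ satisfies $Q_t^2\le N_t\,d^{-2}\sum_{\sigma,\sigma'}\|\Theta_{\sigma\sigma'}\|$. By the Cauchy--Schwarz inequality,
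\[
\int Q_t\dd\mu\ll\min\{e^t,\ e^{(1-\delta/2)t}+e^td^{-1/2}\}.
\]
Let $s:=1-\delta/4$ and $Q:=\|\sum_{z\in\Lambda_X(x)}e^{-sh(z)}\Xi(z)\|$. Partial summation gives $\limsup\int Q\dd\mu\ll1$, uniformly in $X$.

The point $\gamma_\lambda x$ has distribution $\mu$, and $\gamma_\lambda$ changes overlaps by $o(1)$. Suppose that $\gamma_\lambda x$ has a pair as in the lemma. Outside the event bounded in \eqref{eq:far}, this pair comes from $z,z'\in\Lambda_X(x)$ with $\ep/2\le|q(z,z')|\le2\eta$. We have $c_3:=2s(1-s(1+2\eta))>0$. By \eqref{eq:gauss} and Markov's inequality, such $z,z'$ both land in $\{h\le W\}$ with probability at most
\[
e^{s(2W-h(z)-h(z'))-c_3\lambda+o(1)}.
\]
The sum of these bounds over all such pairs is $\ll\ep^{-2}e^{2sW-c_3\lambda}Q^2$. A probability is at most its square root. So the upper limit of the measure in question is
\[
\ll e^{2W+2\lambda-X}+\ep^{-1}e^{sW-c_3\lambda/2}.
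\]
Let $X\to\infty$, and then $\lambda\to\infty$.
\end{proof}

For the next two lemmas, we apply the notation of Section~\ref{sec:torsor} to an arbitrary $\sigma\in\Sigma$. For $y=k[e]$ with $k\in U$, the group $U_y:=k(U\cap M)k^{-1}$ depends only on $y$. It fixes every $z$ with $[z]_\sigma=y$. Let $\Pi_y$ be the orthogonal projection onto its fixed vectors in $\fp_\sigma$, and let
\[
r_\sigma(y,y'):=\|\Pi_y\Pi_{y'}\|\in[0,1].
\]

\begin{lemma}\label{lem:lie}
If $y\ne y'$, then $r_\sigma(\gamma y,\gamma y')<1$ for almost all $\gamma\in G$.
\end{lemma}

\begin{proof}
The condition $r_\sigma=1$ means that $U_y$ and $U_{y'}$ fix a common nonzero vector, that is, $\det(2-\Pi_y-\Pi_{y'})=0$. This condition is closed and real analytic, and $G$ is connected. So it suffices to show that it does not hold on a whole $G$-orbit of distinct pairs. By the Bruhat order, the closure of every such orbit contains $([e],s_\alpha[e])$, where $s_\alpha$ is the simple reflection.

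Let $X\in\fp_\sigma$ be fixed by $U_{[e]}$ and $U_{s_\alpha[e]}$. For a root $\zeta$, let $\mathfrak s_\zeta$ be the corresponding copy of $\mathfrak{sl}_2$, and let $\fk_\zeta:=\mathfrak s_\zeta\cap\fk_\sigma$. Then $X$ commutes with $\fk_\zeta$ for all $\zeta$ in the set $\Phi$ of roots of $L$ and of $s_\alpha Ls_\alpha^{-1}$. Since $s_\alpha\varpi\ne\pm\varpi$, the set $\Phi$ has full rank. Hence $X=0$ as soon as $X$ commutes with $\mathfrak s_\zeta$ for all $\zeta\in\Phi$. Over $\CC$, this is automatic. Over $\RR$, there are three cases.

If $\alpha$ has a neighbor $\zeta$ of the same length in the Dynkin diagram, then $X$ commutes with $[\fk_\zeta,\fk_{\alpha+\zeta}]=\fk_\alpha$. The algebras attached to the simple roots generate $\fk_\sigma$, so $X=0$.

Suppose that the type is $G_2$, or that it is $B_n$ and $\alpha$ is short. For $\zeta\in\Phi$, the Lie algebra is then the sum of $\mathfrak s_\zeta$, trivial $\mathfrak s_\zeta$-modules, and irreducible ones of even dimension. The latter have no $\fk_\zeta$-fixed vector, and neither has $\mathfrak s_\zeta\cap\fp_\sigma$. So $X$ commutes with $\mathfrak s_\zeta$.

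There remains type $C_n$ with $\alpha$ long. Here $U=\mathrm U(n)$ acts on the complex symmetric matrices, $U_{[e]}=\mathrm{SO}(n)$, and $s_\alpha=\mathrm{diag}(1,\dots,1,i)$. The two fixed spaces are spanned over $\CC$ by the identity and by $\mathrm{diag}(1,\dots,1,-1)$. Again $X=0$.
\end{proof}

For $k\ge1$, we call $z,z'\in\Z$ \emph{$k$-separated} if
\[
\frac1d\sum_{\sigma\in\Sigma}r_\sigma([z]_\sigma,[z']_\sigma)^k\le\frac\eta4.
\]

\begin{lemma}\label{lem:separated}
Fix $W$. As $k\to\infty$, the measure of the set of $x$ for which all pairs of distinct points of $\Lambda_W(x)$ are $k$-separated tends to $1$, uniformly in $K$, $\bG$ and the metric.
\end{lemma}

\begin{proof}
Fix $\sigma$. For $t$ sufficiently negative, apply Proposition~\ref{prop:small} with $\B=\{N_t\ge1\}$, $\B'=\{N_{t+\iota}\ge1\}$ and $\ep^{C_0}=e^{t+\iota}$. Since $\nu_z(\B)=1$ for $h(z)\le t$, we get $\mu(\B)\ge(1-\ep)e^t$. Therefore
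\begin{equation}\label{eq:two}
\mu\{N_t\ge2\}\le e^t-\mu(\B)\ll e^{(1+1/C_0)t}.
\end{equation}

The open set $a^j\OO$ has measure $\omega(a^j\OO)\asymp e^{-\iota\tau j}$. If $[z]_\sigma\in a^j\OO$, then $h(a^{-j}z)=h(z)-\iota\tau j+O(1)$. There is $\rho_j>0$ such that any two points of $Y(K_\sigma)$ at distance less than $\rho_j$ are both moved into $a^j\OO$ by a set of $\gamma\in U$ of measure at least $\omega(a^j\OO)/2$. Apply \eqref{eq:two} to $a^{-j}\gamma x$ and average over $\gamma$. This shows that the $x$ for which two distinct points of $\Lambda_W(x)$ have images at distance less than $\rho_j$ form a set of measure $\ll_We^{-\iota\tau j/C_0}$.

Outside a set of arbitrarily small measure, $\Lambda_{W+\iota}(x)$ thus has boundedly many points, and their images in $Y(K_\sigma)$ are at least a fixed distance apart. Translate $x$ by a Haar-random element of $\Omega$. By Lemma~\ref{lem:lie} and compactness, such a pair has $r_\sigma\ge1-\ep$ after translation with a probability that tends to $0$ uniformly as $\ep\to0$. The translation preserves $\mu$ and changes $h$ by at most $\iota$. Hence
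\[
\int\max_{z\ne z'\in\Lambda_W(x)}r_\sigma([z]_\sigma,[z']_\sigma)^k\dd\mu(x)\to0\qquad(k\to\infty),
\]
uniformly in $\sigma$ and in all other data. Average over $\sigma$ and apply Markov's inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:overlap}}
Fix $W$ and an even integer $k\ge2$. Let $\mathcal P$ be the set of pairs $(x,z)$ with $z\in\Lambda_W(x)$, with the measure \eqref{eq:unfold} of total mass $e^W$. On $L^2(\mathcal P)$, define
\begin{align*}
JF(x,z)&:=N_W(x)^{-2}\sum_{\substack{z'\in\Lambda_W(x)\\z,z'\text{ $k$-separated}}}F(x,z'),\\
EF(x,z)&:=\int F(x',z)\dd\nu_z(x'),\\
E_nF(x,z)&:=\int_MF(k_zpk_z^{-1}x,z)\kappa_M^{*n}(p)\dd p,
\end{align*}
where the last integral is taken at the place $v$. The operator $J$ is self-adjoint and sub-Markov. The operators $E$ and $E_n$ are Markov and preserve the measure, and $E$ is an orthogonal projection. By Lemma~\ref{lem:gap}, $\|E_n-E\|\le2^{-n}$. We let these operators act on vector-valued functions coordinatewise. It suffices to prove that
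\begin{equation}\label{eq:goal}
\langle\Xi,J\Xi\rangle=\int N_W(x)^{-2}\sum_{\substack{z,z'\in\Lambda_W(x)\\k\text{-separated}}}q(z,z')^2\dd\mu(x)\to0.
\end{equation}
Indeed, $N_W$ has mean $e^W$, and Lemma~\ref{lem:separated} removes the separation condition as $k\to\infty$.

The kernel $(JE)^k$ defines a measure $\pi$ of mass at most $1$ on chains $z_0,\dots,z_k$ in $\Z$. In the same way, $(JE_n)^k$ defines a measure $\pi_n$. Write $q:=q(z_0,z_k)$ and
\[
\phi(q):=q^2(\eta^2/4-q^2).
\]
We have $\int q^l\dd\pi=\langle\xi^{\otimes l},(JE)^k\xi^{\otimes l}\rangle$, and likewise for $\pi_n$. Hence
\begin{equation}\label{eq:compare}
\Bigl|\int\phi(q)\dd\pi-\int\phi(q)\dd\pi_n\Bigr|\le2k\,2^{-n}e^W.
\end{equation}

First, consider $\pi_n$. Because of the factor $N_W^{-2}$, the distribution of the initial point $x$ is dominated by $\mu$. We have $z_k\in\Lambda_W(\gamma x)$ for some $\gamma\in\bG(K_v)$ with $\ell(\gamma)\ll kn$. So $z_0$ and $\gamma^{-1}z_k$ lie in $\Lambda_{W+O(kn)}(x)$, and their overlap is $q+O(1/d)$. By Lemma~\ref{lem:smalloverlap}, $\pi_n\{\ep\le|q|\le\eta/2\}\to0$ for every $\ep>0$. Thus $\limsup\int\phi(q)\dd\pi_n\le0$ for every $n$. By \eqref{eq:compare},
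\begin{equation}\label{eq:negative}
\limsup\int\phi(q)\dd\pi\le0.
\end{equation}

Next, consider $\pi$. The points $z_0,\dots,z_k$ form a sub-Markov chain whose kernel $EJE$ commutes with $\prod_\sigma U_\sigma$. So $\pi$ is preserved if we apply to $(z_l,\dots,z_k)$ a Haar-random element $u_l$ of $\prod_\sigma U_{[z_l]_\sigma}$, since this element fixes $z_l$. We do so for $l=k-1,\dots,1$, independently. This replaces $q$ by
\[
\langle\xi(z_0),u_1\cdots u_{k-1}\xi(z_k)\rangle.
\]
For a given chain, this is the average of $d$ independent variables bounded by $1$, so its variance is at most $1/d$. Write $\Pi_l:=\Pi_{[z_l]_\sigma}$. The mean of the term at $\sigma$ is $\langle\xi_\sigma(z_0),\Pi_0\Pi_1\cdots\Pi_k\xi_\sigma(z_k)\rangle$, which has absolute value at most $\prod_{l=1}^k\|\Pi_{l-1}\Pi_l\|$. Consecutive points are $k$-separated. By H\"older's inequality, the average of these products over $\sigma$ is therefore at most $\eta/4$. Hence $\pi\{|q|>\eta/3\}\to0$.

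Since $\phi(q)\gg q^2$ for $|q|\le\eta/3$, it follows from \eqref{eq:negative} that $\int q^2\dd\pi\to0$. Finally, $E\Xi=\Xi$ and $k$ is even. By the spectral theorem and Jensen's inequality,
\[
\int q^2\dd\pi=\langle\Xi,(EJE)^k\Xi\rangle\ge e^W\bigl(e^{-W}\langle\Xi,J\Xi\rangle\bigr)^k.
\]
This proves \eqref{eq:goal}.\qed

\section{The Poisson law and arbitrary sets}\label{sec:poisson}

\subsection{Proof of Theorem~\ref{thm:poisson}}
Let $f\ge0$ be a smooth function on $\RR$ with compact support. We show that
\begin{equation}\label{eq:laplace}
\mathcal L:=\int\exp\Bigl(-\sum_{z\in\Lambda(x)}f(h(z))\Bigr)\dd\mu(x)\to e^{-I},\qquad I:=\int_\RR(1-e^{-f(t)})e^t\dd t.
\end{equation}
Let $\zeta$ be a normal variable of mean $\lambda$ and variance $2\lambda$, and let
\[
p(t):=\EE(1-e^{-f(t+\zeta)}).
\]

In $\mathcal L$, we replace $x$ by $\gamma_\lambda x$. By \eqref{eq:far}, we may omit the points with $h(z)>X$, at a cost that tends to $0$ as $X\to\infty$. The number $N_X$ of remaining points has mean $e^X$, and by Proposition~\ref{prop:overlap} their mutual overlaps tend to $0$ in probability. By \eqref{eq:gauss} and L\'evy's continuity theorem, their displacements are asymptotically independent copies of $\zeta$. Letting $X\to\infty$, we obtain, for each fixed $\lambda$,
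\begin{equation}\label{eq:independent}
\mathcal L=\int\prod_{z\in\Lambda(x)}\bigl(1-p(h(z))\bigr)\dd\mu(x)+o(1).
\end{equation}

We have $\sup p\ll_f\lambda^{-1/2}$. Since $\EE e^{-\zeta}=1$, we also have $\int p(t)e^t\dd t=I$. So the product in \eqref{eq:independent} differs from $\exp(-\sum_zp(h(z)))$ by $O_f(\lambda^{-1/2})$ in mean. By partial summation and Theorem~\ref{thm:main},
\[
\int\Bigl|\sum_{z\in\Lambda(x)}p(h(z))-I\Bigr|\dd\mu\ll\int_\RR|p'(t)|e^{(1-\delta)t}\dd t\ll_f\EE e^{-(1-\delta)\zeta}=e^{-\delta(1-\delta)\lambda}.
\]
Letting $\lambda\to\infty$ proves \eqref{eq:laplace}.

Hence the values $h(z)$, $z\in\Lambda(x)$, converge to a Poisson process of intensity $e^t\dd t$ on $\RR$. No points escape to $-\infty$, because $N_t$ has mean $e^t$. So the $r$ smallest values converge in distribution, and the theorem follows on exponentiating.\qed

\subsection{Over $\QQ$}
\begin{proof}[Proof of Theorem~\ref{thm:Q}]
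By (A), $\bG(\widehat\ZZ)\backslash\X=\bG(\RR)/\Gamma$. We have $\Z=\bG(\AAA)e/\QQ^\times$ and $\bG(\QQ)=\Gamma\bP(\QQ)$. Let $\widetilde S\subset\Z$ be the image of $S\times\bG(\widehat\ZZ)e$. Then
\[
|g\Gamma e\cap S|=2\,|\Lambda(g\bG(\QQ))\cap\widetilde S|\qquad(g\in\bG(\RR)).
\]
The first assertion is Theorem~\ref{thm:general} for $\widetilde S$, with $v=2$.

For the second, let $t_j:=j^{3/\delta}$. The discrepancy of $S_{t_j}$ exceeds $t_j^{1-\delta/2}$ on a set of measure $\ll j^{-3/2}$. By the Borel--Cantelli lemma, almost every $g$ lies in only finitely many of these sets. The assertion follows by monotonicity, since $t_{j+1}-t_j\ll t_j^{1-\delta/3}$.
\end{proof}

\end{document}
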